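\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thoughtexperiment}{Thought experiment}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\proofpart}[2]{\par\addvspace{\medskipamount}\noindent\textit{Part #1. #2.}\par\nobreak\smallskip\noindent}

\begin{document}
\title[Stability between $3/2$ and $\pi/2$]{Stability of First-Order Delay Equations between $3/2$ and $\pi/2$}
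\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact stability region of the equation
\[
 x'(t)+p(t)x(\tau(t))=0,\qquad p\ge0,\quad \int^\infty p=\infty,
\]
in terms of the lower limit $a$ and the upper limit $b$ of $\int_{\tau(t)}^tp$.
All solutions of all equations with data $(a,b)$ tend to zero if and only if $a<\pi/2$ and $b<\beta(a)$. Here $\beta$ is continuous and increases strictly from the Myshkis constant $\beta(0)=3/2$ to the autonomous constant $\beta(\pi/2)=\pi/2$. It is given by a minimum problem in four real variables, and in closed form for $a\le0.704$. The argument $\tau$ need only be measurable. The proof compares each semicycle with an extremal profile, and uses Pr\'ekopa's theorem to show that the fastest growth comes from semicycles of equal length.
\end{abstract}

\maketitle

\section{Introduction}

Consider the linear equation with delayed negative feedback
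\begin{equation}\label{eq:general}
 x'(t)+p(t)x(\tau(t))=0,\qquad t\ge0.
\end{equation}
We assume that $p\ge0$ is locally integrable with $\int^\infty p=\infty$, and that $\tau$ is measurable with $\tau(t)\le t$ and $\tau(t)\to\infty$. Solutions are locally absolutely continuous and satisfy the equation almost everywhere. Put
\begin{equation}\label{eq:data}
 a=\liminf_{t\to\infty}\int_{\tau(t)}^tp(s)\dd s,\qquad
 b=\limsup_{t\to\infty}\int_{\tau(t)}^tp(s)\dd s .
\end{equation}
The stability theory of \eqref{eq:general} has two classical constants. The first is due to Myshkis and involves only $b$.

\begin{proposition}[{\cite{Myshkis,Lillo,Yorke,Yoneyama}; see \cite{SB} for measurable parameters}]
\label{prop:myshkis}
If $b<3/2$, then every solution of \eqref{eq:general} tends to zero. The constant $3/2$ cannot be increased.
\end{proposition}

The second is $\pi/2$, the threshold for $x'(t)=-x(t-h)$. Ladas, Sficas and Stavroulakis~\cite{LSS} showed, for a constant delay and a variable coefficient, that $\pi/2$ may replace $3/2$ when $a=b$. Results of Malygina and of Gy\H ori and Hartung allow the integral in \eqref{eq:data} to be close to a constant; see the account in \cite{SB}. A quantitative statement is the following.

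\begin{proposition}[{\cite[Theorem~3.2]{GH}}]
\label{prop:GH}
Let $0<h<\pi/2$, and let $X_h$ be the fundamental solution of $x'(t)=-x(t-h)$. If $p\equiv1$, $\tau$ is piecewise continuous, and
\[
 h-\|X_h\|_{L^1(0,\infty)}^{-1}<a\le b<h+\|X_h\|_{L^1(0,\infty)}^{-1},
\]
then every solution of \eqref{eq:general} tends to zero.
\end{proposition}

Other sufficient conditions that go beyond the $3/2$ theorem are given by Gil'~\cite{Gil} and, recently, by Chudinov~\cite{Chudinov}. For a survey see \cite{BBD}. In control theory, a delay that varies arbitrarily in an interval is treated by small-gain and Lyapunov--Krasovskii methods, which again give sufficient conditions~\cite{SF}. Necessary and sufficient conditions are known for families of equations whose delays are restricted only from above~\cite{MC}.

These results leave open which pairs $(a,b)$ with $3/2\le b<\pi/2$ force stability. To our knowledge, the exact threshold for $b$ was not known for any $a\in(0,\pi/2)$. The corresponding question for \emph{oscillation} was answered for first-order equations in \cite{PSS}, and for second-order equations with positive feedback by J.~I.~Stavroulakis~\cite{S26}. Starting from the method of \cite{S26}, we answer the stability question.

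\begin{theorem}\label{thm:main}
There is a continuous strictly increasing function
\[
 \beta:[0,\pi/2]\longrightarrow[3/2,\pi/2],\qquad
 \beta(0)=3/2,\qquad\beta(\pi/2)=\pi/2,
\]
given by \eqref{eq:beta} below, with the following property. If the data \eqref{eq:data} satisfy
\[
 a<\pi/2,\qquad b<\beta(a),
\]
then every solution of \eqref{eq:general} tends to zero. For every other pair $0\le a\le b<\infty$, some equation \eqref{eq:general} with these data has a solution that does not tend to zero.
\end{theorem}

We deduce this from a more precise result for the normalized equation
\begin{equation}\label{eq:normalized}
 x'(t)=-x(\tau(t)),\qquad a\le t-\tau(t)\le b,\qquad t\ge t_0,
\end{equation}
with continuous initial function. In \eqref{eq:normalized}, $a$ and $b$ are prescribed bounds.

\begin{theorem}\label{thm:normalized}
Let $0\le a\le\pi/2$ and $b\ge a$.
\begin{enumerate}
\item If $b<\beta(a)$, there are $N,\alpha>0$, depending only on $a$ and $b$, such that all solutions of \eqref{eq:normalized} satisfy
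$|x(t)|\le Ne^{-\alpha(t-t_0)}\max_{[t_0-b,t_0]}|x|$ for $t\ge t_0$.
\item If $b=\beta(a)$, all solutions of \eqref{eq:normalized} are bounded, and for some nondecreasing $\tau$ there is a nonzero periodic solution.
\item If $b>\beta(a)$, then \eqref{eq:normalized} has an unbounded solution for some smooth increasing $\tau$ with periodic delay. So does $x'(t)+p(t)x(t-1)=0$, for some continuous $p>0$ with $a\le\int_{t-1}^tp\le b$.
\end{enumerate}
\end{theorem}

To write down $\beta$, we use the delayed cosine and sine (cf.\ \cite{KDRL})
\[
 C_\eps(u)=1+\sum_{k\ge1}(-1)^k\frac{(u-(k-1)\eps)_+^{2k}}{(2k)!},\qquad
 S_\eta(u)=\sum_{k\ge0}(-1)^k\frac{(u-k\eta)_+^{2k+1}}{(2k+1)!}.
\]
For $\eps,\eta>0$ these sums are finite. Derivatives at $0$ are taken from the right. Call $(c,d,\eps,\eta)$ a \emph{matching quadruple} if $0\le\eps\le c$, $0\le\eta\le d$, $c+d\le\pi/2$, and
\begin{equation}\label{eq:matching}
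 C_\eps(c)=S_\eta(d),\qquad -C_\eps'(c)=S_\eta'(d).
\end{equation}
Then
\begin{equation}\label{eq:beta}
 \beta(a)=\min\{c+d:\ (c,d,\eps,\eta)\text{ is a matching quadruple},\ c+d-\eps-\eta\ge a\}.
\end{equation}
The minimum exists, since the quadruples in question form a compact set containing $(\pi/4,\pi/4,0,0)$. Lemma~\ref{lem:explicit} gives the closed form
\begin{equation}\label{eq:explicit}
 \beta(3s^2+3s^3)=\frac32+\frac{27}8s^8+\frac92s^9,\qquad 0\le s\le\frac1{\sqrt6},
\end{equation}
which covers $0\le a\le\frac12+\frac1{2\sqrt6}\approx0.7041$. At the other end, Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:slope}
 \beta'(\pi/2)=\frac{\omega}{\pi+\omega}\approx0.153,\qquad\omega=\arctan\frac2\pi.
\end{equation}
Thus every positive lower bound on the delay improves the constant $3/2$, but for small $a$ the gain is only about $a^4/24$.

From \cite{S26} we take the plan of the proof. One lets the delay climb from $a$ to $b$ while the argument stays frozen, encodes the resulting profile in a positive operator, and finds the boundary where the spectral radius equals one. The estimation of one semicycle by the preceding one goes back to \cite{Myshkis,Lillo,Yorke}. The new difficulty is that, for $a>0$, no single profile dominates all the others. We obtain a family of nonlinear operators, indexed by the length of the semicycle, and must control all their products, that is, a joint spectral radius in the sense of \cite{DGT}. We do this by proving that the growth is a log-concave function of the sequence of lengths.

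Section~\ref{sec:operators} introduces the operators (Subsection~\ref{sub:operators}), bounds their products (Subsection~\ref{sub:radius}), and shows that they majorize arbitrary solutions (Subsection~\ref{sub:semicycles}). Section~\ref{sec:boundary} turns the critical eigenfunction into a periodic solution (Subsection~\ref{sub:profile}), studies the curve $b=\beta(a)$ (Subsection~\ref{sub:curve}), and proves the two theorems (Subsection~\ref{sub:proofs}).

\section{The growth of solutions via positive operators}
\label{sec:operators}

\subsection{The comparison operators}
\label{sub:operators}

In this section $(a,b)$ belongs to
\[
 \Omega=\{(a,b):0\le a\le b,\ 1\le b\le\pi/2\}.
\]
We treat all equations \eqref{eq:normalized} at once, through the inclusion
\begin{equation}\label{eq:inclusion}
 \min_{[t-b,t-a]}x\le-x'(t)\le\max_{[t-b,t-a]}x\qquad\text{for a.e. }t\ge t_0 .
\end{equation}
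For a continuous function $x$ on $[t_0-b,\infty)$, being a solution of \eqref{eq:inclusion} is equivalent to
\begin{equation}\label{eq:integrated}
 \int_s^t\min_{[r-b,r-a]}x\dd r\le x(s)-x(t)\le\int_s^t\max_{[r-b,r-a]}x\dd r,\qquad t_0\le s\le t.
\end{equation}

\begin{thoughtexperiment}
Suppose that a negative semicycle ends at $t=-b$, with $x(-b-u)=-f(u)$ and $f$ nondecreasing. To rise as high as possible, the solution should use the delay $b$. It then peaks at $t=0$. If it keeps the delay $b$, it descends slowly and stays high. If it switches to the delay $a$ and then freezes the argument at the peak, it descends quickly and reaches its next zero steeply. Both a high top and a steep end feed the following semicycle. For a prescribed next zero $z$, the largest conceivable profile is the minimum of the slow descent from the peak and the fast descent ending at $z$.
\end{thoughtexperiment}

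We now make this precise. Set
\[
 J=[1,b+\tfrac12],\quad \varphi(u)=\min\{u,1\},\quad K(s)=\min\{1,1+b-s\}_+,\quad \|f\|=\int_0^b|f| .
\]
Note that $\frac12\le\|\varphi\|=b-\frac12<2$. Let $\cC$ be the cone of continuous, nonnegative, nondecreasing functions on $[0,b]$.

\begin{definition}\label{def:operators}
With a continuous $f\ge0$ on $[0,b]$ we associate three functions on $\mathbb R$,
\[
 q(u)=\int_0^b\mathbf1_{\{v\ge u\}}f(v)\dd v,\quad
 g(t)=\int_0^bK(t+v)f(v)\dd v,\quad
 H(t)=\int_0^tq(a-s)\dd s.
\]
For $z\in J$ and $u\ge0$, put
\begin{align}
 A_zf(u)&=g(z-u)=\int_0^b\min\{1,1+b-z+u-v\}_+f(v)\dd v,\label{eq:A}\\
 D_zf(u)&=H(z)-H(z-u)=\int_0^b\min\{u,z-a+v\}_+f(v)\dd v,\label{eq:D}\\
 F_zf(u)&=\min\{A_zf(u),D_zf(u)\}.\notag
\end{align}
When operators are composed, these functions are restricted to $[0,b]$.
\end{definition}

Here $q(-t)$ represents the rise, $g(t)$ the slow descent, and $H(z)-H(t)$ the fast descent. The functions $q$ and $g$ are nonincreasing and equal $\|f\|$ on $(-\infty,0]$, and $q=0$ on $[b,\infty)$. Differentiation gives
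\begin{equation}\label{eq:derivatives}
 g'(t)=q(b+1-t)-q(b-t),\qquad H'(t)=q(a-t).
\end{equation}
In particular $H$ is convex. Since $a\le b$,
\begin{equation}\label{eq:crossing}
 g+H\quad\text{and}\quad D_zf-A_zf\quad\text{are nondecreasing.}
\end{equation}
As a minimum of two positive linear operators, $F_z$ is order-preserving, positively homogeneous and superadditive.

\begin{lemma}\label{lem:bounds}
For continuous $f\ge0$, the function $F_zf$ is nondecreasing, has Lipschitz constant at most $\|f\|$, and satisfies $0\le F_zf\le\|f\|\varphi$. For $f\in\cC$ and $z,z_1,\dots,z_6\in J$,
\[
 \|F_zf\|\ge2^{-10}\|f\|,\qquad F_{z_6}\cdots F_{z_1}f\ge\gamma\|f\|\varphi,\qquad\gamma=2^{-53}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:A} and \eqref{eq:D}. Let $f\in\cC$. For $v\ge b-\frac12$ the kernel in \eqref{eq:D} is at least $\varphi(u)/2$, and $\int_{b-1/2}^bf\ge\|f\|/4$. Hence $D_zf\ge\|f\|\varphi/8$. The kernel in \eqref{eq:A} is at least $1/8$ for $v\le u+\frac38$. Therefore
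\begin{equation}\label{eq:spreading}
 F_zf(u)\ge\frac{\varphi(u)}8\int_0^rf\qquad\text{if }\tfrac38\le r\le b\text{ and }u\ge r-\tfrac38 .
\end{equation}
Integration over $[r-\frac38,r-\frac14]$ gives $\int_0^{r-1/4}F_zf\ge2^{-10}\int_0^rf$. Apply this with $r=\max\{b-k/4,3/8\}$ for $k=0,\dots,4$. Since $b-\frac54<\frac38$, we obtain $\int_0^{3/8}F_{z_5}\cdots F_{z_1}f\ge2^{-50}\|f\|$. Now use \eqref{eq:spreading} with $r=\frac38$.
\end{proof}

\subsection{Log-concavity and the spectral radius}
\label{sub:radius}

The first lemma is an instance of standard arguments from the theory of positive operators \cite{KR,Kras}. Put $B=2^{59}$.

\begin{lemma}\label{lem:eigen}
Each $F_z$ has an eigenfunction in $\cC\setminus\{0\}$. All such eigenfunctions have the same eigenvalue $\lambda(z)=\lambda(a,b,z)$, and those with $\|f\|=1$ satisfy $B^{-1}\varphi\le f\le B\varphi$. Moreover:
\begin{enumerate}
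\item $2^{-10}\le\lambda(z)\le b-\frac12$, the function $\lambda$ is continuous in $(a,b,z)$, and
\begin{equation}\label{eq:powers}
 B^{-2}\lambda(z)^n\varphi\le F_z^n\varphi\le B^2\lambda(z)^n\varphi,\qquad n\ge0.
\end{equation}
\item If $f\in\cC\setminus\{0\}$ and $F_z^mf\ge\mu f$ with $m\ge1$ and $\mu>0$, then $\lambda(z)^m\ge\mu$.
\item If $a\le z\le b$, $f\in\cC$, $F_zf\ge f$ and $F_zf\ne f$, then $\lambda(z)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}, $f\mapsto F_zf/\|F_zf\|$ is a continuous compact self-map of the closed convex set $\{f\in\cC:\|f\|=1\}\subset C[0,b]$. Schauder's theorem gives an eigenfunction. If $F_zf=\lambda f$ and $\|f\|=1$, the same lemma gives $2^{-10}\le\lambda\le\|\varphi\|$ and $\gamma\lambda^{-6}\varphi\le f\le\lambda^{-1}\varphi$. This implies \eqref{eq:powers}, which determines $\lambda$. Normalized eigenfunctions are uniformly Lipschitz. Along a convergent sequence of parameters, each of their limit points is a normalized eigenfunction of the limiting operator. Uniqueness of the eigenvalue thus gives continuity.

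For (ii), note that $\mu^kf\le F_z^{km}f\le\|f\|F_z^{km-1}\varphi$, use \eqref{eq:powers}, and let $k\to\infty$.

For (iii), put $\psi=F_zf-f$. Since $a\le z\le b$, both kernels are positive for $u=b$ and $v>0$. Hence $F_z\psi\in\cC\setminus\{0\}$. Superadditivity and Lemma~\ref{lem:bounds} give
\[
 F_z^8f\ge F_z^7f+F_z^7\psi\ge f+\gamma\|F_z\psi\|\varphi .
\]
As $f\le F_zf\le\|f\|\varphi$, assertion (ii) applies with some $\mu>1$.
\end{proof}

Define the continuous function
\[
 \Lambda(a,b)=\max_{z\in J}\lambda(a,b,z),\qquad(a,b)\in\Omega .
\]
A nonnegative function on a convex set is \emph{log-concave} if its logarithm, with values in $[-\infty,\infty)$, is concave. Products and minima of log-concave functions are log-concave, and so is the positive part of a concave function. We also need Pr\'ekopa's theorem.

\begin{proposition}[{\cite{Prekopa}}]\label{prop:prekopa}
Let $U\subset\mathbb R^n$ and $V\subset\mathbb R^m$ be convex, and let $G$ be log-concave on $U\times V$, with $G(u,\cdot)$ integrable for each $u$. Then $u\mapsto\int_VG(u,v)\dd v$ is log-concave on $U$.
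\end{proposition}

\begin{lemma}\label{lem:products}
The function $z\mapsto\lambda(z)$ is log-concave on $J$. For all $n\ge0$ and $z_1,\dots,z_n\in J$,
\[
 N_n(z_1,\dots,z_n):=\|F_{z_n}\cdots F_{z_1}\varphi\|\le B\,\Lambda(a,b)^n .
\]
\end{lemma}

\begin{proof}
The kernels in \eqref{eq:A} and \eqref{eq:D} are positive parts of concave functions of $(z,u,v)$, and $\varphi$ is concave. By induction and Proposition~\ref{prop:prekopa}, $F_{z_n}\cdots F_{z_1}\varphi(u)$ is jointly log-concave in $(z_1,\dots,z_n,u)\in J^n\times[0,b]$. Hence $N_n$ is log-concave on $J^n$. By \eqref{eq:powers}, $\lambda(z)=\lim N_n(z,\dots,z)^{1/n}$, so $\lambda$ is log-concave too.

Fix $z_1,\dots,z_n$ and write $N=N_n(z_1,\dots,z_n)$. Append six arbitrary elements of $J$, put $m=n+6$, and continue the sequence with period $m$. The operator $Q=F_{z_m}\cdots F_{z_1}$ satisfies $Q\varphi\ge\gamma N\varphi$. Since $F_z\varphi\le2\varphi$ and $\|F_zf\|\le2\|f\|$, deleting the first $i$ and the last $m-i$ factors of $Q^{k+1}$ gives
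\[
 (\gamma N)^{k+1}\|\varphi\|\le\|Q^{k+1}\varphi\|\le2^mN_{km}(z_{i+1},\dots,z_{i+km}),\qquad0\le i<m .
\]
The average of these $m$ vectors is $(\bar z,\dots,\bar z)$, where $\bar z=(z_1+\dots+z_m)/m$. By log-concavity and \eqref{eq:powers},
\[
 (\gamma N)^{k+1}\|\varphi\|\le2^mN_{km}(\bar z,\dots,\bar z)\le2^mB^2\Lambda(a,b)^{km}\|\varphi\|.
\]
Take $k$th roots and let $k\to\infty$. This gives $\gamma N\le\Lambda(a,b)^{n+6}\le2^6\Lambda(a,b)^n$.
\end{proof}

\subsection{Comparison estimates for semicycles}
\label{sub:semicycles}

Let $x$ solve \eqref{eq:inclusion}. A \emph{semicycle} is a component of $\{t>t_0:x(t)\ne0\}$. It is \emph{long} if its length exceeds $b$. We say that $f\in\cC$ \emph{majorizes} $x$ at a zero $\xi\ge t_0$ if
\[
 |x(\xi-u)|\le f(u),\qquad0\le u\le b .
\]
If $a\le b-1$, we call $f\in\cC$ \emph{regular} when $R\varphi/b\le f\le R\varphi$ for some $R>0$. If $a>b-1$, every $f\in\cC$ is called regular. Regularity will serve to absorb the short semicycles.

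\begin{lemma}\label{lem:long}
Let $(\xi,\xi')$ be a long semicycle between two zeros, and let $f$ majorize $x$ at $\xi$. Then $|x|\le\|f\|$ on $[\xi,\xi']$. If, in addition, $x(s)x(t)\le0$ for all $s\in[\xi-b,\xi]$ and $t\in(\xi,\xi')$, then there is $z\in J$ such that $F_zf$ is regular and majorizes $x$ at $\xi'$.
\end{lemma}

\begin{proof}
We may assume that $\xi=-b$, $\xi'=\zeta>0$, and $x>0$ on $(-b,\zeta)$. Let $q,g,H$ be associated with $f$, and put $M=\|f\|$.

\proofpart{I}{The rise and the fast descent}
For $-b<t<0$ we have $x\ge-f(-t)$ on $[t-b,t]$, so $x'(t)\le f(-t)$ almost everywhere. On $(0,\zeta)$ we have $x'\le0$. Thus $x(t)\le q(-t)\le M$ on $[-b,\zeta]$. This proves the first assertion and shows that $M>0$.

From now on let $x\le0$ on $[-2b,-b]$. Then $x(t)\le q(-t)$ on $[-2b,\zeta]$, and so $-x'(t)\le q(a-t)=H'(t)$ almost everywhere on $(-b,\zeta)$. Consequently,
\begin{equation}\label{eq:fast}
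 x(\zeta-u)\le H(\zeta)-H(\zeta-u)\le Mu,\qquad0\le u\le b.
\end{equation}

\proofpart{II}{The slow descent}
We claim that
\begin{equation}\label{eq:slow}
 x(t)\le g(t),\qquad-b\le t\le\min\{a,\zeta\}.
\end{equation}
For $t\le0$ this says $x(t)\le M$. For $-b\le r\le0$, let $m(r)=\min_{[r,0]}x$. This function is nondecreasing, with $m(-b)=0$ and $m(0)=x(0)$. If $m(r)<m(r')$, then $m(r)=x(r'')$ for some $r''\in[r,r']$, and
\[
 m(r')-m(r)\le x(r')-x(r'')\le\int_r^{r'}f(-s)\dd s.
\]
Thus $m$ is Lipschitz and $0\le m'(r)\le f(-r)$. For $0<s<\min\{a,\zeta\}$ we have $[s-b,s-a]\subset[s-b,0]$, so $x'(s)\le-m(s-b)$. For $0<t\le\min\{a,\zeta\}$ it follows that
\[
 x(t)\le m(0)-\int_{-b}^{t-b}m(r)\dd r=\int_0^b\min\{1,1+b-t-v\}\,m'(-v)\dd v\le g(t).
\]

\proofpart{III}{The choice of $z$}
The function $H$ increases strictly on $[0,\infty)$, with $H'\le M$ everywhere and $H'=M$ on $[a,\infty)$. Define $z_0,z_1>0$ by
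\[
 H(z_0)=(g+H)(0)=M,\qquad H(z_1)=(g+H)(a).
\]
Then $1\le z_0\le z_1=a+g(a)/M$, by \eqref{eq:crossing}. Since $f$ is nondecreasing and $K$ is nonincreasing, Chebyshev's integral inequality gives
\[
 g(a)\le\frac Mb\int_0^bK(a+v)\dd v\le M\bigl(b-a+\tfrac12\bigr).
\]
Hence $[z_0,z_1]\subset J$. Let $z$ be the point of $[z_0,z_1]$ nearest to $\zeta$. Fix $u\in[0,b]$ and put $t=z-u$. We show that $x(\zeta-u)\le\min\{g(t),H(z)-H(t)\}$, using \eqref{eq:crossing} in each of three cases.

Suppose that $\zeta<z_0=z$. By \eqref{eq:fast} and convexity, $x(\zeta-u)\le H(z)-H(t)$. If $t\ge0$, this is at most $g(t)$. If $t<0$, then $x(\zeta-u)\le M=g(t)$.

Suppose that $\zeta=z$. Then $x(t)\le H(z)-H(t)$ by \eqref{eq:fast}. If $t\ge a$, this is at most $H(z_1)-H(t)\le g(t)$. If $t<a$, use \eqref{eq:slow}.

Suppose that $\zeta>z_1=z$. If $t\ge a$, then $x(\zeta-u)\le Mu=H(z)-H(t)\le g(t)$. If $t<a$, then $g(t)\le H(z)-H(t)$, and it suffices to show that $x(\zeta-u)\le g(t)$. This is clear for $t\le0$. For $0<t<a$ we have $x(\zeta-u)\le x(t)\le g(t)$, because $x$ is nonincreasing on $[0,\zeta]$.

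\proofpart{IV}{Regularity}
Let $a\le b-1$. Then $a<1\le z\le a+1\le b$. The function $D_zf$ is concave and nondecreasing, with $D_zf(z)=H(z)\ge M$. Hence $D_zf(u)\ge M\min\{u/z,1\}$. On $[a,z]$ we have
\[
 g(t)\ge H(z_1)-H(t)\ge M(z-t)\ge M(1-t/z).
\]
The inequality $g(t)\ge M(1-t/z)$ extends to $[0,a]$, since $g(0)=M$ and $g$ is concave on $[0,1]$ by \eqref{eq:derivatives}. Thus $F_zf(u)\ge M\min\{u/z,1\}$, and so $M\varphi/b\le F_zf\le M\varphi$.
\end{proof}

We next record the classical estimate for rapid oscillation (cf.\ \cite{Myshkis,SB}). Let $t_0\le w\le w'$ be zeros with no long semicycle between them. Every point of $[w,w']$ is within $b/2$ of a zero in $[w,w']$, so $\max_{[w,w']}|x|\le\frac b2\max_{[w-b,w']}|x|$. As $b<2$, this implies
\begin{equation}\label{eq:rapid}
 \max_{[w,w']}|x|\le\frac b2\max_{[w-b,w]}|x| .
\end{equation}

\begin{lemma}\label{lem:transition}
Let $\xi<\xi'<\infty$ be the right endpoints of two consecutive long semicycles, and let a regular $f$ majorize $x$ at $\xi$. Then $|x|\le2\|f\|$ on $[\xi,\xi']$, and $x$ is majorized at $\xi'$ by a regular function which is either $F_zf$, for some $z\in J$, or $0.97f$.
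\end{lemma}

\begin{proof}
We may assume that $x\le0$ on $[\xi-b,\xi]$. This property and the majorization persist if $\xi$ is moved to the right across an interval on which $x=0$. So we may also assume that $x$ vanishes on no interval $[\xi,\xi+\delta]$ with $\delta>0$.

For $t>\xi$, let $\mu(t)=\max_{[\xi,t]}x\ge0$, and let $t^*\in[\xi,t]$ be any point where it is attained. Since $x'\ge-\mu(t)$ on $[\xi,t]$,
\begin{equation}\label{eq:unit}
 x(t)\ge\mu(t)\bigl(1-(t-t^*)\bigr).
\end{equation}
Hence $x\ge0$ on $[\xi,\xi+1]$. It follows that $\mu(t)>0$ for all $t>\xi$, and then that $x>0$ on $(\xi,\xi+1)$. Thus $\xi$ begins a positive semicycle $(\xi,w)$ with $w\ge\xi+1$. If it is long, Lemma~\ref{lem:long} finishes the proof.

Suppose that $w-\xi\le b$. As $x$ is nondecreasing on $[\xi,\xi+a]$, we may take $t^*\ge\xi+a$ in \eqref{eq:unit} with $t=w$. This gives $w-t^*\ge1$, and so
\[
 a\le t^*-\xi\le b-1 .
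\]
By regularity, $R\varphi/b\le f\le R\varphi$ for some $R$. On $(\xi,w)$ we have $x'\le R$, whence $\mu(w)\le R_1:=(b-1)R$. The function $R_1\varphi$ majorizes $x$ at $w$. For $u\le w-\xi$ this follows from $0\le x\le R_1$ and $x'\ge-R_1$. For $u>w-\xi\ge1$ we have $|x(w-u)|\le R(u-1)\le R_1$.

Let $(w',\xi')$ be the next long semicycle. By \eqref{eq:rapid}, $|x|\le R_1$ on $[w-b,w']$. Thus $|x'|\le R_1$ on $[w,w']$, and $R_1\varphi$ majorizes $x$ at $w'$ as well. The first assertion of Lemma~\ref{lem:long} now gives
\[
 |x|\le R_2:=R_1\max\{1,b-\tfrac12\}\qquad\text{on }[w-b,\xi']\supset[\xi,\xi'].
\]
Hence $|x'|\le R_2$ on $[w',\xi']$, and $R_2\varphi$ majorizes $x$ at $\xi'$. Finally,
\[
 \frac{bR_2}R\le\frac\pi2\Bigl(\frac\pi2-1\Bigr)\Bigl(\frac\pi2-\frac12\Bigr)<0.97 .
\]
Therefore $R_2\varphi\le0.97f$, and $R_2\le\|f\|/\|\varphi\|\le2\|f\|$.
\end{proof}

\begin{proposition}\label{prop:stability}
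If $\Lambda(a,b)\le1$, all solutions of \eqref{eq:inclusion} are bounded. If $\Lambda(a,b)<1$, they satisfy the estimate in Theorem~\ref{thm:normalized}\textup{(i)}.
\end{proposition}

\begin{proof}
A solution with no large zeros is eventually monotone and bounded, and \eqref{eq:inclusion} forces its limit to be zero. Suppose that $x$ has arbitrarily large zeros but only finitely many long semicycles. By \eqref{eq:rapid}, $x$ is bounded and $\limsup|x|\le\frac b2\limsup|x|$. So again $x\to0$.

In the remaining case, let $\xi_0<\xi_1<\cdots$ be the right endpoints of long semicycles that exceed $t_0+b$. Since $x$ is Lipschitz on $[\xi_0-b,\xi_0]$, some regular function $f_0=R\varphi$ majorizes it at $\xi_0$. Lemma~\ref{lem:transition} produces majorants $f_n$ at $\xi_n$. Each is $R\,(0.97)^j$ times a product of $n-j$ operators $F_z$ applied to $\varphi$, for some $j\le n$. By Lemma~\ref{lem:products},
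\[
 \max_{[\xi_n,\xi_{n+1}]}|x|\le2\|f_n\|\le2RB\max\{0.97,\Lambda(a,b)\}^n .
\]
Thus all solutions are bounded if $\Lambda(a,b)\le1$, and tend to zero if $\Lambda(a,b)<1$.

In the latter case, uniformity follows by compactness. Write $|x|_t=\max_{[t-b,t]}|x|$. Gronwall's inequality gives $|x|_t\le e^{t-s}|x|_s$ for $t\ge s\ge t_0$. It suffices to find $T$ such that every solution has $|x|_t\le\frac12|x|_{t_0}$ for some $t\in[t_0+1,t_0+T]$. If there were no such $T$, there would be solutions $x_n$ with $t_0=0$, $|x_n|_0=1$, and $|x_n|_t>\frac12$ for $1\le t\le n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)$. Its limit satisfies \eqref{eq:integrated} with $t_0=b$ and does not tend to zero, a contradiction.
\end{proof}

\section{The sharp \texorpdfstring{$\liminf$--$\limsup$}{liminf--limsup} stability boundary}
\label{sec:boundary}

\subsection{The extremal profile}
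\label{sub:profile}

Termwise differentiation shows that, for $u>0$,
\[
 C_\eps''(u)=-C_\eps(u-\eps),\qquad S_\eta''(u)=-S_\eta(u-\eta).
\]
These equations determine $C_\eps$ and $S_\eta$ uniquely, given that $C_\eps=1$ and $S_\eta=0$ on $(-\infty,0]$, $C_\eps'(0)=0$, and $S_\eta'(0)=1$.

The \emph{profile} of a matching quadruple, with $b=c+d$, is the function $q$ equal to $C_\eps(u)$ for $u\le c$ and to $S_\eta(b-u)$ for $u\ge c$. By \eqref{eq:matching}, it is $C^1$ on $[0,b]$. There $f=-q'$ satisfies $f(0)=0$, $f=1$ on $[b-\eta,b]$, and
\begin{equation}\label{eq:profile}
 f'(u)=\begin{cases}q(u-\eps),&0<u<c,\\ q(u+\eta),&c<u<b.\end{cases}
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $(c,d,\eps,\eta)$ be a matching quadruple with profile $q$, and let $f=-q'$. Put
\[
 b=c+d,\qquad a=b-\eps-\eta,\qquad z=b-\eta,\qquad\sigma=d-\eta,\qquad L=b+z .
\]
Define $\Phi$ and $\tau_*$ by $\Phi(t+L)=-\Phi(t)$, $\tau_*(t+L)=\tau_*(t)+L$, and
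\[
 \Phi(t)=\begin{cases}q(-t),&-b\le t\le0,\\ f(z-t),&0\le t\le z,\end{cases}
 \qquad
 \tau_*(t)=\begin{cases}t-b,&-z\le t<\sigma,\\ t-a,&\sigma\le t<a,\\ 0,&a\le t<b.\end{cases}
\]
Then $\Phi$ is a nonzero periodic solution of $x'(t)=-x(\tau_*(t))$. The argument $\tau_*$ is nondecreasing, and $t-\tau_*(t)$ has infimum $a$ and supremum $b$.
\end{lemma}

\begin{proof}
We have $0\le\sigma\le a\le z\le b$, which gives the assertions about $\tau_*$. The function $\Phi$ is continuous, since $q(0)=f(z)=1$ and $q(b)=f(0)=0$. It suffices to verify the equation on $(-z,b)$. On $(-z,0)$,
\[
 \Phi'(t)=f(-t)=\Phi(t+z)=-\Phi(t-b).
\]
On $(0,\sigma)$, \eqref{eq:profile} gives $\Phi'(t)=-q(b-t)=-\Phi(t-b)$. On $(\sigma,z)$, it gives $\Phi'(t)=-q(a-t)=-\Phi(\min\{t-a,0\})$. On $(z,b)$, we have $\Phi'(t)=-f(L-t)=-1=-\Phi(0)$.
\end{proof}

The quadruple $(1,\frac12,1,\frac12)$ gives the classical example of Myshkis, and $\eps=\eta=0$ gives $\Phi=\cos$.

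The operators $F_z$ are only upper bounds, and their eigenfunctions need not correspond to solutions. In particular, $K$ discards the negative part of the weight that occurs in Part~II of the proof of Lemma~\ref{lem:long}. The next lemma shows that nothing is lost at the critical value.

\begin{lemma}\label{lem:critical}
Let $(a,b)\in\Omega$ and $\Lambda(a,b)=1$. Let $z$ be the smallest point of $J$ with $\lambda(z)=1$, and let $f=F_zf\in\cC$ with $\|f\|=1$. Then $a\le z\le b$, and the function $q$ associated with $f$ is the profile of a matching quadruple with
\[
 c+d=b,\qquad c+d-\eps-\eta\ge a.
\]
\end{lemma}

\begin{proof}
Write $A=A_zf$ and $D=D_zf$, and extend $f$ to $[0,\infty)$ as $\min\{A,D\}$. Then $f$ is nondecreasing and $1$-Lipschitz, and $0<f\le\varphi$ on $(0,\infty)$. In particular, $q$ decreases strictly on $[0,b]$. Put
\[
 c=\max\{u\in[0,b]:D(u)\le A(u)\},\qquad\sigma=z-c .
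\]
We have $c>0$, since $A(0)=g(z)>0=D(0)$. By \eqref{eq:crossing}, $f=D$ on $[0,c]$ and $f=A<D$ on $(c,b]$. If $z=1$, then $D(1)\le1=A(1)$, so $\sigma\le0$. Thus $\sigma>0$ implies $z>1$. In that case, for small $h>0$, we may form
\[
 f_h(u):=F_{z-h}f(u)=\min\{A(u+h),\,D(u+h)-D(h)\}.
\]
Here $D(h)\le h$. If $c<c'<b$ and $h\le D(c')-A(c')$, then \eqref{eq:crossing} gives
\begin{equation}\label{eq:perturbed}
 f_h(u)=f(u+h)\quad(u\ge c'),\qquad f_h(u)\ge f(u+h)-h\quad(u<c').
\end{equation}

\proofpart{I}{The inequality $\sigma\le a$}
Suppose that $\sigma>a$, that is, $c<z-a$. On $[0,z-a]$ we have $D(u)=u$. Hence $c\le A(c)=g(\sigma)<1\le b$. Choose $c'$ with $c<c'<\min\{b,z-a\}$. For small $h$ and $u<c'$ we have $D(u+h)-D(h)=D(u)$, so $f_h(u)\ge f(u)$. Together with \eqref{eq:perturbed}, this gives $F_{z-h}f\ge f$. Lemma~\ref{lem:eigen}(ii) yields $\lambda(z-h)\ge1$, contrary to the choice of $z$.

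\proofpart{II}{The inequality $\sigma\le1$}
Suppose that $1<\sigma\le a$. Put
\[
 \ell=b-\sigma,\qquad\kappa=1-\frac{\ell^2}2,\qquad I=\int_\ell^{\ell+1}f .
\]
Then $0\le\ell<b-1$, $\ell^2<\frac13$, and $I\le1$. For $u\le c$ we have $D'(u)=q(a-z+u)\ge q(\ell)\ge\kappa$. Since $f$ is nondecreasing,
\[
 \kappa c\le D(c)\le g(\sigma)=\int_0^\ell f+\int_\ell^{\ell+1}(1+\ell-v)f(v)\dd v\le\frac{\ell^2+I}2 .
\]
From $\|f\|=1$ and $f\le\varphi$ we get $I\ge1-\ell^2/2-(b-1-\ell)>\ell$. Also $1-\ell^2>\ell$. Thus $\ell^2<(1-\ell^2)I$, which means $(\ell^2+I)/2<\kappa I$. Moreover $(\ell^2+I)/2<\frac23<\kappa^2$. We can therefore fix $c'$ with
\[
 c<c'<\min\{I,\kappa\}.
\]

By \eqref{eq:perturbed}, for small $h$,
\[
 f_h-f\ge k_h:=f(\cdot+h)-f-h\mathbf1_{[0,c')} .
\]
Integration by parts gives $\int_0^bK(\sigma+v)f'(v)\dd v=I$. For all $t\le\sigma$, dominated convergence then gives
\begin{align*}
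 \int_0^bK(t+v)k_h(v)\dd v&\ge\int_0^bK(\sigma+v)\bigl(f(v+h)-f(v)\bigr)\dd v-hc'\\
 &=h(I-c')+o(h).
\end{align*}
Fix a small $h\le c$ for which this is positive, and let $q_h,g_h$ be associated with $f_h$. We have shown that $g_h\ge g$ on $(-\infty,\sigma]$. Taking $t=0$ gives $\int_0^bk_h>0$. As $k_h\le0$ on $[0,c')$ and $k_h\ge0$ on $[c',b]$, it follows that $\int_u^bk_h\ge0$ for every $u\in[0,b]$. Thus $q_h\ge q$, and
\[
 D_{z-h}f_h\ge D_{z-h}f\ge f_h .
\]
For $\sigma\le t\le z-h$ we have $g(t)\ge H(z)-H(t)$, because $z-t\le c$. Also $hc'\le\kappa h\le D(h)=H(z)-H(z-h)$. Hence, for such $t$,
\[
 g_h(t)\ge g(t)-hc'\ge H(z-h)-H(t).
\]
So at each $u$, the value $A_{z-h}f_h(u)=g_h(z-h-u)$ is at least $A_{z-h}f(u)$ or at least $D_{z-h}f(u)$. Altogether $F_{z-h}f_h\ge f_h$. Again $\lambda(z-h)\ge1$, a contradiction.

\proofpart{III}{The matching conditions}
Put $\eps=z-a$ and $\eta=b-z$, so that $\eps+\eta\ge0$. For $u>c$ we have $z-u<\sigma\le1$, so the first term of $g'(z-u)$ in \eqref{eq:derivatives} vanishes. Therefore $f=-q'$ satisfies \eqref{eq:profile}. The function $E=q^2+f^2$ satisfies
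\[
 E(0)=1,\qquad E(b)=f(b)^2\le1,\qquad E'=2f\,(f'-q).
\]
If $\eta<0$, then $\eps>0$, and $f'>q$ almost everywhere on $(0,b)$. This gives $E(b)>1$, which is false. If $\eps<0$, then $\eta>0$, and $f'<q$ almost everywhere. Since $q(b)=f(0)=0$ and $b\le\pi/2$, we get
\[
 0<\int_0^b\bigl(q(u)-f'(u)\bigr)\cos u\dd u=-f(b)\cos b\le0,
\]
which is also false. Hence $\eps,\eta\ge0$, that is, $a\le z\le b$.

Next, $f(b)=1$. If $c<b$, this holds because $f(b)=g(z-b)$. If $c=b$, it holds because $E'\ge0$. Put $d=b-c$. By \eqref{eq:profile} and uniqueness, $q(u)=C_\eps(u)$ on $[0,c]$ and $q(u)=S_\eta(b-u)$ on $[c,b]$. Continuity of $q$ and $f$ gives \eqref{eq:matching}. Part~I says that $\eps\le c$. If $\eta>d$, replace $\eta$ by $d$. This does not change $S_\eta$ on $[0,d]$, and it increases $c+d-\eps-\eta$, whose original value is $a$.
\end{proof}

\subsection{The critical curve \texorpdfstring{$b=\beta(a)$}{b=beta(a)}}
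\label{sub:curve}

From now on, $\beta$ is the function defined by \eqref{eq:beta}.

\begin{proposition}\label{prop:crossing}
For $0\le a\le\pi/2$ we have $\max\{a,3/2\}\le\beta(a)\le\pi/2$. The eigenvalue $\lambda(a,b,z)$ increases strictly with $b$. For $(a,b)\in\Omega$, the numbers $\Lambda(a,b)-1$ and $b-\beta(a)$ have the same sign, and they vanish together.
\end{proposition}

\begin{proof}
Clearly $a\le\beta(a)\le\pi/2$. If $(a,b)\in\Omega$ and $b\ge\beta(a)$, then \eqref{eq:inclusion} has a nonzero periodic solution, by Lemma~\ref{lem:periodic}. Proposition~\ref{prop:stability} and Lemma~\ref{lem:eigen} give $1\le\Lambda(a,b)\le b-\frac12$. Taking $b=\max\{1,\beta(a)\}$ shows that $\beta(a)\ge3/2$.

Consider the continuous function $t\mapsto\Lambda(\min\{a,t\},t)$ on $[1,\beta(a)]$. It is at most $\frac12$ at the left endpoint and at least $1$ at the right endpoint. Suppose that it equals $1$ at some $t<\beta(a)$. If $t\ge a$, Lemma~\ref{lem:critical} contradicts \eqref{eq:beta}. If $t<a$, that lemma gives a matching quadruple with $c+d=t$ and $\eps=\eta=0$. Then $\cos c=\sin d$ and $\sin c=\cos d$, so $t=\pi/2$, again a contradiction. Hence $\Lambda(a,b)<1$ for $b<\beta(a)$, and $\Lambda(a,\beta(a))=1$.

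It remains to prove strict monotonicity. Let $b<\tilde b\le\pi/2$, and mark objects belonging to $\tilde b$ with a tilde. Let $f$ be a normalized eigenfunction of $F_z$. Put $A=A_zf$ and $D=D_zf$, and extend $f$ to $[0,\tilde b]$ by $\lambda(z)f=\min\{A,D\}$. Since $z-a+v\ge1$ for $v\ge b$,
\[
 \tilde D_zf\ge D+\varphi\int_b^{\tilde b}f .
\]
Also $\tilde A_zf(u)>A(u)$ for every $u\in[0,\tilde b]$. For $u\ge z$ this is due to the longer interval of integration. For $u<z$ it holds because $\tilde K\ge K$, with strict inequality on $(b,b+1)$, and $0<z-u\le b+\frac12$. As $\lambda(z)f\le\varphi\le1$, we get $\tilde F_zf\ge\mu f$ for some $\mu>\lambda(z)$. Now apply Lemma~\ref{lem:eigen}(ii).
\end{proof}

\begin{lemma}\label{lem:boundary}
The function $\beta$ is continuous and strictly increasing, with $\beta(0)=3/2$ and $\beta(\pi/2)=\pi/2$.
\end{lemma}

\begin{proof}
The endpoint values follow from Proposition~\ref{prop:crossing} and the quadruple $(1,\frac12,1,\frac12)$. The graph of $\beta$ is the compact set $\{(a,b)\in\Omega:\Lambda(a,b)=1\}$, so $\beta$ is continuous.

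Let $0\le\tilde a<a$ and $b=\beta(a)$. Take $z$ and $f$ from Lemma~\ref{lem:critical}. Choose $\tilde z\in J$ with $z-(a-\tilde a)<\tilde z\le z$, and with $\tilde z<z$ if $z>1$. Then $\tilde a\le\tilde z\le b$. Let $\tilde A,\tilde D,\tilde F$ be the operators with parameters $(\tilde a,b,\tilde z)$.

Since $\tilde z-\tilde a>z-a$, we have $\tilde Df\ge D_zf$, strictly for $u>z-a$. Also $\tilde Af\ge A_zf$, and we claim that $\tilde Af(u)>f(u)$ for $0<u<z$. If $\tilde z<z$, this holds because $g$ decreases strictly on $[0,b]$. If $\tilde z=z=1$, then $g'>-1$ on $(0,1)$ gives $g(1-u)>u\ge f(u)$. Thus $\tilde Ff\ge f$, strictly on the nonempty interval $(z-a,z)$. Lemma~\ref{lem:eigen}(iii) gives $\Lambda(\tilde a,b)>1$, and so $\beta(\tilde a)<b$.
\end{proof}

\begin{lemma}\label{lem:explicit}
Formula \eqref{eq:explicit} holds.
\end{lemma}

\begin{proof}
By continuity we may assume that $0<s<1/\sqrt6$. Put $a=3s^2+3s^3$ and $\sigma_*=3s^3$. For $\sigma$ near $\sigma_*$, define
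\[
 \rho=a-\sigma,\qquad w=\frac{\sigma^2}2-\frac{\rho^3}6,\qquad
 c=1-w,\qquad d=1-\frac{c^2}2+\frac{\rho^4}{24}+\frac{\sigma^3}6,
\]
and let $\eps=c-\rho$ and $\eta=d-\sigma$. At $\sigma_*$ we have $w=0$, $\rho<\frac12$, $\sigma<\frac14$ and $\frac12<d<0.51$. Hence $\eps<c<2\eps$, $\eta<d<2\eta$ and $1<c+d<\pi/2$ for $\sigma$ near $\sigma_*$. In this range,
\begin{gather*}
 C_\eps(c)=1-\frac{c^2}2+\frac{\rho^4}{24}=d-\frac{\sigma^3}6=S_\eta(d),\\
 -C_\eps'(c)=c-\frac{\rho^3}6=1-\frac{\sigma^2}2=S_\eta'(d).
\end{gather*}
So we have a family of matching quadruples with $c+d-\eps-\eta=a$. Put
\[
 b(\sigma)=c+d=\frac32-\frac{w^2}2+\frac{\rho^4}{24}+\frac{\sigma^3}6,\qquad z(\sigma)=c+\sigma .
\]

The polynomial formulas show that $C_\eps$ decreases on $[0,c]$ and $S_\eta$ increases on $[0,d]$. Thus the profile $q$ is nonnegative, and $f=-q'\in\cC$ by \eqref{eq:profile}. Take $b=b(\sigma)$ and $z=z(\sigma)$. Comparing \eqref{eq:derivatives} with \eqref{eq:profile}, and using $f(0)=0$, $f(b)=1$ and $\sigma<1$, we find that $D_zf=f$ on $[0,c]$ and $A_zf=f$ on $[c,b]$. By \eqref{eq:crossing}, $F_zf=f$. Hence $\lambda(a,b(\sigma),z(\sigma))=1$.

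Now $w'=\sigma+\rho^2/2\in(0,1)$, $b'=w(1-w')$ and $z'=1-w'$. So $b(\sigma)$ has a local minimum $b_*$ at $\sigma_*$, and $z(\sigma)$ covers a neighborhood of $z(\sigma_*)$. Since $\lambda$ increases with $b$, the function $\lambda(a,b_*,\cdot)$ has a local maximum, equal to $1$, at $z(\sigma_*)$. By log-concavity this maximum is global. Therefore $\beta(a)=b_*=\frac32+\frac{27}8s^8+\frac92s^9$.
\end{proof}

\begin{lemma}\label{lem:slope}
The left derivative of $\beta$ at $\pi/2$ is given by \eqref{eq:slope}.
\end{lemma}

\begin{proof}
The defining series give, in the norm of $C^1[0,\pi/2]$,
\[
 C_\eps(u)=\cos u+\frac\eps2(u\cos u-\sin u)+O(\eps^2),\qquad
 S_\eta(u)=\sin u+\frac\eta2u\sin u+O(\eta^2).
\]
For a matching quadruple, write $\delta=\eps+\eta$ and $\Delta=\pi/2-c-d$. Combine the two equations \eqref{eq:matching} with the weights $(\sin c,-\cos c)$ and $(\cos c,\sin c)$. The first combination shows that $\Delta=O(\delta)$. The two combinations then reduce to
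\begin{equation}\label{eq:linearized}
 2\Delta=\delta\sin^2c-\eta+O(\delta^2),\qquad\frac\pi2\eta=\delta(c-\sin c\cos c)+O(\delta^2).
\end{equation}
Hence
\[
 \pi\Delta=\delta\Bigl(\frac\pi2\sin^2c+\sin c\cos c-c\Bigr)+O(\delta^2).
\]
The expression in parentheses attains its maximum $\omega$ on $[0,\pi/2]$ at $c=\pi/2-\omega$. The constraint in \eqref{eq:beta} reads $\Delta+\delta\le\pi/2-a$. Therefore
\[
 \frac\pi2-\beta(a)\le\frac\omega{\pi+\omega}\Bigl(\frac\pi2-a\Bigr)+O\Bigl(\bigl(\tfrac\pi2-a\bigr)^2\Bigr).
\]

For the reverse inequality, fix $c=\pi/2-\omega$. The series in \eqref{eq:matching} are $C^1$ functions of $(\Delta,\eta,\delta)$ in a full neighborhood of the origin. The linear part of \eqref{eq:linearized} is uniquely solvable for $(\Delta,\eta)$. The implicit function theorem gives solutions with $\pi\Delta=\omega\delta+o(\delta)$ and $\eta/\delta\to\frac2\pi(c-\sin c\cos c)\in(0,1)$. For small $\delta>0$ these are matching quadruples, and $\Delta+\delta$ takes every small positive value.
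\end{proof}

\subsection{Proof of the stability bound and sharpness}
\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
\leavevmode
\proofpart{I}{The case $b\le\beta(a)$}
If $b<1$, extend the initial function by a constant and replace $b$ by $1$. Assertion (i) and the boundedness in (ii) then follow from Propositions~\ref{prop:stability} and~\ref{prop:crossing}.

Write $\beta=\beta(a)$. Lemma~\ref{lem:critical} supplies a matching quadruple with $c+d=\beta$, whose profile decreases strictly on $[0,\beta]$. The number $a^*=c+d-\eps-\eta\ge a$ satisfies $\beta(a^*)\le\beta(a)$, so $a^*=a$ by Lemma~\ref{lem:boundary}. Lemma~\ref{lem:periodic} now gives a periodic solution $\Phi$ whose delay has infimum $a$ and supremum $\beta$. This proves (ii).

\proofpart{II}{A growing solution}
Let $b>\beta$, and keep $\Phi,\tau_*,z,L$ from Part~I. For $\nu>1$, define the continuous function
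\[
 Y(s+nL)=(-\nu)^n\Phi(s),\qquad-\beta\le s<z,\quad n\in\mathbb Z .
\]
For $s\in[-\beta,0)$, put $\tau_\nu(s)=\tau_*(s)$. This point lies in $[-L,-\beta]$, where $Y=\Phi/\nu$. For $s\in[0,z)$, the point $\tau_*(s)$ lies in $[-\beta,0]$, where $Y=\Phi$ increases strictly from $0$ to $1$. In this case define $\tau_\nu(s)\in[-\beta,\tau_*(s)]$ by
\[
 \Phi(\tau_\nu(s))=\Phi(\tau_*(s))/\nu .
\]
Extend by $\tau_\nu(s+L)=\tau_\nu(s)+L$. Then $Y'(s)=-\nu Y(\tau_\nu(s))$ almost everywhere. The function $\tau_\nu$ is nondecreasing, $\tau_\nu\le\tau_*$, and $\tau_\nu\to\tau_*$ uniformly as $\nu\to1$.

Hence $y(t)=Y(t/\nu)$ solves $y'(t)=-y(t-r(t))$, where $r(t)=t-\nu\tau_\nu(t/\nu)$. Fix $\nu$ so close to $1$ that $a\le r\le b$. The delay $r$ has period $\nu L$, and $y(t+\nu L)=-\nu y(t)$.

\proofpart{III}{Smooth arguments and constant delay}
Let $T\ge b$ be an even multiple of $\nu L$. For a measurable $T$-periodic delay $\rho$ with values in $[a,b]$, let $U_\rho$ be the time-$T$ solution operator of $x'(t)=-x(t-\rho(t))$ on the Sobolev space $H^1(-b,0)$. It is compact, being bounded from $C[-b,0]$ to $H^1(-b,0)$. The estimate
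\[
 |x(t-\rho(t))-x(t-r(t))|\le\|x'\|_{L^2(-b,T)}\,|\rho(t)-r(t)|^{1/2}
\]
and Gronwall's inequality give $\|U_\rho-U_r\|=O\bigl(\|\rho-r\|_{L^1(0,T)}^{1/2}\bigr)$. By Part~II, $U_r$ has an eigenvalue greater than $1$, and it is isolated. So $U_\rho$ has an eigenvalue outside the closed unit disk whenever $\rho$ is close to $r$ in $L^1(0,T)$. For all such $\rho$ there is an unbounded real solution.

Take $\rho=(1-\delta)r_\delta+\delta b$, where $r_\delta$ is a mollification of $r$ at a small scale $\delta$. Since $t-r(t)$ is nondecreasing, $\rho'\le1-\delta$. Thus $\tau(t)=t-\rho(t)$ is a smooth increasing diffeomorphism of $\mathbb R$, with $\tau(t)\le t-\delta b$. This proves the first claim of (iii).

Choose a $C^1$ bijection $\psi:[0,1]\to[\tau(0),0]$ with $\psi'>0$ and $\psi'(0)=\tau'(0)\psi'(1)$. The relation $\psi(t-1)=\tau(\psi(t))$ extends it to a $C^1$ diffeomorphism of $\mathbb R$. Composing an unbounded solution with $\psi$ gives an unbounded solution of $x'(t)+p(t)x(t-1)=0$, where $p=\psi'$ and $\int_{t-1}^tp=\rho(\psi(t))\in[a,b]$.
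\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $\beta$ are contained in Lemma~\ref{lem:boundary}. Let $b<\beta(a)$ and $P(t)=\int_0^tp$. By continuity of $\beta$, there are $0\le a'\le a$ and $b'>b$ with $b'<\beta(a')$ and $b'\ge1$, such that
\[
 a'\le P(t)-P(\tau(t))\le b'\qquad\text{for all large }t .
\]
A solution $x$ is constant on every interval on which $P$ is constant. Hence $x=y\circ P$ for a continuous function $y$. For large $t$, the value $x(\tau(t))$ is taken by $y$ on $[P(t)-b',P(t)-a']$. Integrating \eqref{eq:general} and substituting $r=P(t)$, we see that $y$ eventually satisfies \eqref{eq:integrated} with parameters $(a',b')$. By Propositions~\ref{prop:stability} and~\ref{prop:crossing}, $y\to0$, and so $x\to0$.

For the converse take $p\equiv1$. If $a\le\pi/2$ and $b=\beta(a)$, use Part~I of the preceding proof. If $a\le\pi/2$ and $b>\beta(a)$, start from the periodic delay $r$ of Part~II. If $a>\pi/2$, start from $r\equiv a$, for which the characteristic equation has a root with positive real part. In both cases $U_r$ has an eigenvalue outside the closed unit disk. Change $r$ to $a$ on one short interval of each period, and to $b$ on another. The new equation has data exactly $(a,b)$. By the perturbation argument of Part~III, it has an unbounded solution.
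\end{proof}

\begin{remark}
The stability proof uses only the inclusion \eqref{eq:inclusion}. Theorem~\ref{thm:normalized}(i) therefore holds, with the same $\beta$, for state-dependent delays with values in $[a,b]$. It also holds for $x'(t)=-\int_{[a,b]}x(t-s)\dd\mu_t(s)$, where the $\mu_t$ are arbitrary probability measures.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBD} L.~Berezansky, E.~Braverman and A.~Domoshnitsky, \emph{On exponential stability of linear and nonlinear delay differential equations: a review and new results}, arXiv:2601.03454 (2026).

\bibitem{Chudinov} K.~M.~Chudinov, \emph{Development of approaches to the Myshkis problem on the stability of a first-order differential equation with aftereffect}, Mat. Trudy \textbf{29} (2026), no.~1, 142--162.

\bibitem{DGT} P.~Deidda, N.~Guglielmi and F.~Tudisco, \emph{Nonlinear joint spectral radius}, arXiv:2507.11314 (2025).

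\bibitem{Gil} M.~I.~Gil', \emph{Stability of delay differential equations with oscillating coefficients}, Electron. J. Differential Equations \textbf{2010}, no.~99, 1--5.

\bibitem{GH} I.~Gy\H ori and F.~Hartung, \emph{Stability in delay perturbed differential and difference equations}, Fields Inst. Commun. \textbf{29} (2001), 181--194.

\bibitem{KDRL} D.~Ya.~Khusainov, J.~Dibl\'{\i}k, M.~R\r{u}\v{z}i\v{c}kov\'a and J.~Luk\'a\v{c}ov\'a, \emph{Representation of a solution of the Cauchy problem for an oscillating system with pure delay}, Nonlinear Oscil. \textbf{11} (2008), 276--285.

\bibitem{Kras} M.~A.~Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{KR} M.~G.~Krein and M.~A.~Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3--95.

\bibitem{LSS} G.~Ladas, Y.~G.~Sficas and I.~P.~Stavroulakis, \emph{Asymptotic behavior of solutions of retarded differential equations}, Proc. Amer. Math. Soc. \textbf{88} (1983), 247--253.

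\bibitem{Lillo} J.~C.~Lillo, \emph{Oscillatory solutions of the equation $y'(x)=m(x)y(x-n(x))$}, J. Differential Equations \textbf{6} (1969), 1--35.

\bibitem{MC} V.~V.~Malygina and K.~M.~Chudinov, \emph{Stability of solutions to differential equations with several variable delays. III}, Izv. Vyssh. Uchebn. Zaved. Mat. (2013), no.~8, 44--56.

\bibitem{Myshkis} A.~D.~Myshkis, \emph{Linear Differential Equations with Retarded Argument}, 2nd ed., Nauka, Moscow, 1972 (Russian).

\bibitem{PSS} M.~Pituk, I.~P.~Stavroulakis and J.~I.~Stavroulakis, \emph{Explicit values of the oscillation bounds for linear delay differential equations with monotone argument}, Commun. Contemp. Math. \textbf{25} (2023), 2150087.

\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{SF} E.~Shustin and E.~Fridman, \emph{An improved stability method for linear systems with fast-varying delays}, arXiv:math/0511375 (2005).

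\bibitem{S26} J.~I.~Stavroulakis, \emph{Oscillation of second-order delay equations with positive feedback}, arXiv:2609.31732 (2026).

\bibitem{SB} J.~I.~Stavroulakis and E.~Braverman, \emph{Stability and oscillation of linear delay differential equations}, arXiv:2012.10726 (2020).

\bibitem{Yoneyama} T.~Yoneyama, \emph{On the $3/2$ stability theorem for one-dimensional delay-differential equations}, J. Math. Anal. Appl. \textbf{125} (1987), 161--173.

\bibitem{Yorke} J.~A.~Yorke, \emph{Asymptotic stability for one dimensional differential-delay equations}, J. Differential Equations \textbf{7} (1970), 189--202.

\end{thebibliography}
\end{document}
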